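\documentclass[aps,pre]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact time-dependent macroscopic model for populations of type~I excitability neurons with Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For quadratic integrate-and-fire neurons with white Gaussian noise, the firing rate and mean potential are known analytically in time-independent states. We extend this solution to time-dependent regimes. For any bounded input, noise intensity, Lorentzian heterogeneity, and initial distribution, we derive an exact system of mode equations. Its coefficients contain no parameters and are given in closed form by the energy levels of a quartic oscillator. We prove that $M$ modes reproduce the firing rate and mean potential on finite time intervals with error $O(e^{-\beta M})$ for every $\beta<\pi$. The interspike interval distribution and the susceptibility at all frequencies are expressed through one entire function, whose zero-frequency value gives the known time-independent solution. We apply the results to networks with electrical and chemical synapses and to sparse inhibitory networks. For the latter, within the diffusion approximation, the asynchronous state is shown to be unstable at large in-degree, with a growth rate asymptotically equal to three times the synaptic pulse amplitude.
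\end{abstract}

\maketitle

\section{Introduction}
The quadratic integrate-and-fire neuron (QIF) is the normal form for type~I excitability~\cite{EK}. Populations of QIFs admit exact low-dimensional equations when their disorder, quenched or dynamic, is Lorentzian~\cite{OA,MPR,PCP}. Gaussian noise, which is what the diffusion approximation of synaptic input produces, destroys this reduction. For Gaussian noise, Ageeva and Goldobin~\cite{AG,AGL} expressed the firing rate and mean potential of homogeneous and Lorentzian populations through one analytic function, the counterpart of the complex Lyapunov exponent of localization theory~\cite{Halperin,DG}. Their solution describes time-independent states only. It does not give transients, the response at nonzero frequency, or oscillatory instabilities.

For time-dependent regimes, two kinds of reduced models are available. Cumulant truncations~\cite{TGKP,RP,GVT,WZ} are organized as expansions for weak noise. Eigenfunction expansions~\cite{MDG,PGS} need no small parameter, but their coupling coefficients depend on the state and in general have to be computed numerically. For the leaky neuron, the couplings to the stationary mode have been found in closed form~\cite{VM}. The susceptibility of the noisy QIF has been obtained numerically and in limiting cases~\cite{FHVB,NGW,Richardson}. For its interspike interval, the literature provides moments~\cite{LLB} and an approximate distribution~\cite{HS}. In this paper we obtain all the coupling coefficients in closed form and prove that the resulting model converges exponentially, at a rate independent of the input and noise. To our knowledge, neither property was previously available for this system. The susceptibility and the interval distribution follow from the same construction.

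The presentation proceeds in the following order. Section~\ref{sec2} states the model and the results. Section~\ref{sec3} derives them for identical neurons, and Sec.\,\ref{sec4} adds Lorentzian heterogeneity. Section~\ref{sec5} treats two networks, and Sec.\,\ref{sec6} concludes. Appendixes~\ref{appA}--\ref{appC} contain the asymptotic estimates and convergence proofs.

\section{Quadratic integrate-and-fire neurons with Gaussian noise and time-dependent input}\label{sec2}
We study an infinite population
\begin{equation}
\dot V_j=V_j^2+A_0(t)+\xi_j\Delta(t)+\sqrt{D}\,\zeta_j(t)\,,
\label{qif}
\end{equation}
with reset from $+\infty$ to $-\infty$ and Gaussian noises $\langle\zeta_j(t)\zeta_m(t')\rangle=2\delta_{jm}\delta(t-t')$. Here $\Delta\ge0$, and the $\xi_j$ have the density $1/[\pi(1+\xi^2)]$ and are independent of the initial potentials. The firing rate $r$ and the principal-value mean potential $v$ form the Montbri\'o--Paz\'o--Roxin order parameter~\cite{MPR}. We use the scaled quantities
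\begin{equation}
\cW=\frac{\pi r-iv}{D^{1/3}}\,,\qquad
\cA=\frac{A_0+i\Delta}{D^{2/3}}\,,\qquad
\tau=D^{1/3}t\,,\qquad s=e^{-i\pi/3}\cA\,.
\end{equation}
In terms of the Airy function, the time-independent solution of Ref.~\cite{AG} is
\begin{equation}
\cW_{\rm st}(\cA)=-e^{i\pi/6}\Ai'(s)/\Ai(s)\,.
\label{Wst}
\end{equation}

Our results involve the eigenvalues $E_n(s)$, $n\ge1$, of the operator
\begin{equation}
H_s=x\Big(-\frac{\dd^2}{\dd x^2}+x+s\Big),\qquad x>0\,,
\end{equation}
with zero boundary conditions at $0$ and $\infty$. The numbers $E_n\equiv E_n(0)$ are the levels of the spherically symmetric states of the quartic oscillator $-\frac14\nabla^2+|\mathbf y|^4$ in four dimensions (put $x=|\mathbf y|^2$ and divide the eigenfunction by $x$). They are positive and simple, and they define the real constants
\begin{align}
d_n&=\frac{(-1)^{n-1}}{2\pi\Ai(0)}\prod_{k\ge1}\Big(1+\frac{E_n}{E_k}+\frac{E_n^2}{E_k^2}\Big)^{-1/2},
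&
b_n^2&=\frac{E_nd_n}{\Ai(0)}\prod_{k\ne n}\Big(1-\frac{E_n}{E_k}\Big)^{-1},
\label{db}\\
\kappa_{nm}&=\frac{d_nd_m(E_n-E_m)}{E_nd_m^2-E_md_n^2}\,,
&
\sigma_n&=\frac{b_n^2d_n}{\Ai(0)}\,.
\label{kappa}
\end{align}

Our main result is the following. For any bounded, piecewise continuous $\cA(\tau)$ and any distribution of potentials at $\tau=0$, one has for all $\tau>0$
\begin{align}
\cW(\tau)&=\cW_{\rm st}(0)+\sum_{n\ge1}w_n(\tau)\,,
\label{main1}\\
\frac{\dd w_n}{\dd\tau}&=e^{2\pi i/3}E_nw_n-i\sigma_n\cA(\tau)
+e^{i\pi/3}\cA(\tau)\sum_{m\ne n}\kappa_{nm}\big(b_n^2w_m-b_m^2w_n\big)\,,
\label{main2}
\end{align}
where the $w_n$ are the population averages defined in Eq.\,(\ref{zn}). For every $\beta<\pi$ and $\tau_0>0$,
\begin{equation}
|w_n(\tau)|\le Ce^{-\beta n}\qquad\mbox{for all }\tau\ge\tau_0\,,
\label{decay}
\end{equation}
with $C$ depending only on $\beta$, $\tau_0$, and $\sup|\cA|$. Let $\cW_M$ be obtained by setting $w_{m>M}=0$ and solving the first $M$ equations from the exact data at $\tau_0$. Then, for every finite $\tau_1$,
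\begin{equation}
\max_{\tau_0\le\tau\le\tau_1}|\cW_M-\cW|=O(e^{-\beta M})\,.
\label{error}
\end{equation}
This also holds in a network, where $\cA$ is a Lipschitz function of $\cW$, as long as the exact solution stays bounded. A smoothly varying noise intensity reduces to the same model (Sec.\,\ref{ssec36}).

For constant $\cA$, we obtain two further formulas. Define
\begin{equation}
Q(s,\mu)=\Ai(s)\prod_{n\ge1}\Big(1+\frac{\mu}{E_n(s)}\Big),\qquad
Q_\pm(\Lambda)=Q\big(e^{\mp i\pi/3}\cA,\,e^{\pm i\pi/3}\Lambda\big)\,.
\label{Q}
\end{equation}
For real $\cA$, the scaled interspike interval $T$ has the Laplace transform
\begin{equation}
\rho(\Lambda)\equiv\langle e^{-\Lambda T}\rangle=\frac{1}{1+4\pi^2\Lambda\,Q_+(\Lambda)Q_-(\Lambda)}\,.
\label{isi}
\end{equation}
For $\mathrm{Im}\,\cA\ge0$, the linear response to $\delta\cA\propto e^{\Lambda\tau}$ is
\begin{equation}
\chi(\Lambda)\equiv\frac{\delta\cW}{\delta\cA}
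=\frac{1}{4\pi^2i\,Q_+(0)}\sum_{n\ge1}\frac{1}{Q_+'(\Lambda_n)\,Q_-(\Lambda_n)^2\,(\Lambda-\Lambda_n)}\,,
\label{chi}
\end{equation}
where $\Lambda_n=e^{2\pi i/3}E_n(s)$ are the zeros of $Q_+$. At a multiple zero, the term is replaced by the residue of $1/[Q_+(z)Q_-(z)^2(\Lambda-z)]$. The series is summed over expanding discs, as specified in Appendix~\ref{appC}.

\section{Homogeneous population}\label{sec3}
In Secs.\,\ref{ssec31}--\ref{ssec35} we use the scaled variables, so that $D=1$.

\subsection{Characteristic function and spectral determinant}\label{ssec31}
Consider $F=\langle e^{iqV}\rangle$ for $q>0$. It satisfies $|F|\le1$, and the order parameter is its first pseudocumulant, $\cW=-\partial_qF|_{q=+0}$~\cite{GVT}.

Call $h(q)$ a test function if it is smooth on $[0,\infty)$, decays rapidly together with its derivatives, and has $h(0)=0$. The observable $\psi(V)=\int_0^\infty e^{iqV}h\,\dd q/q$ vanishes at $V=\pm\infty$, so the reset does not change it. Two integrations by parts give
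\[
(V^2+\cA)\psi'+\psi''=-ih'(0)-i\int_0^\infty e^{iqV}\big[h''-(\cA+iq)h\big]\dd q\,.
\]
By It\^o's formula, the average of this bounded expression is $\dd\langle\psi\rangle/\dd\tau$. From now on we use the variable $x=e^{i\pi/6}q$ and the bilinear pairing $(f,g)=\int fg\,\dd x/x$ along the ray $\arg x=\pi/6$. For decaying analytic functions, the ray can be rotated to the real axis. The Fokker--Planck equation, with the reset included, becomes
\begin{equation}
\frac{\dd}{\dd\tau}(F,h)=e^{2\pi i/3}\big[(F,H_sh)-h'(0)\big]\,,\qquad
\cW=-e^{i\pi/6}\partial_xF|_{x=0}\,.
\label{weak}
\end{equation}
For smooth $F$ this means $\partial_\tau F=e^{2\pi i/3}H_sF$ with $F(0)=1$. The function $f_s(x)=\Ai(x+s)/\Ai(s)$ satisfies
\begin{equation}
(f_s,H_sh)=h'(0)\,.
\label{green}
\end{equation}
It is therefore the time-independent solution, and it gives Eq.\,(\ref{Wst}).

Solutions proportional to $e^{\Lambda\tau}$ obey
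\begin{equation}
\phi''=(x+s+\mu/x)\,\phi\,,\qquad\mu=e^{i\pi/3}\Lambda\,.
\label{ode}
\end{equation}
Equations of this form also occur for generalized Lyapunov exponents~\cite{FLRT} and in the Fourier duality between double wells and radial quartic oscillators~\cite{BG}. Let $\phi(x;s,\mu)$ be the solution with $\phi/\Ai(x+s)\to1$ as $x\to+\infty$. Its Frobenius expansion at the origin defines two entire functions $Q$ and $d$:
\begin{equation}
\phi=Q(s,\mu)+O(x\ln x)\,,\qquad\phi'=\mu Q(s,\mu)\ln x+d(s,\mu)+o(1)\,.
\label{local}
\end{equation}
Appendix~\ref{appA} shows that this $Q$ is the product~(\ref{Q}). We define $d_\pm(\Lambda)$ from $d$ in the same way as $Q_\pm$ from $Q$.

We next use the rotation argument familiar from the theory of spectral determinants~\cite{DDT}. With $\omega=e^{2\pi i/3}$, the function $\tilde\phi(x)=\phi(\omega x;\omega s,\mu/\omega)$ also solves Eq.\,(\ref{ode}). At infinity along $\arg x=-\pi/3$, the Wronskian $\phi\tilde\phi'-\phi'\tilde\phi$ equals that of $\Ai(z)$ and $\Ai(\omega z)$, which is $e^{-i\pi/6}/(2\pi)$. At the origin, by Eq.\,(\ref{local}), it equals $\omega Q_+d_--d_+Q_-+(2\pi i/3)\mu Q_+Q_-$. Hence
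\begin{equation}
e^{i\pi/6}d_+Q_-+e^{-i\pi/6}d_-Q_++\frac{2\pi}{3}\Lambda Q_+Q_-=-\frac{1}{2\pi}\,.
\label{wr}
\end{equation}
In particular, $Q_+$ and $Q_-$ have no common zero, and
\begin{equation}
d_+(\Lambda_n)=-\frac{e^{-i\pi/6}}{2\pi Q_-(\Lambda_n)}\,.
\label{dzero}
\end{equation}

\subsection{First passage time problem for the interspike interval distribution}\label{ssec32}
Let $\cA$ be real and $\Lambda>0$. Consider a neuron released at $-\infty$ and absorbed at $+\infty$, and let $p(V)$ be the Laplace transform in time of its density. The flux $j=(\cA+V^2)p-p'$ satisfies $j'=-\Lambda p$, $j(-\infty)=1$, and $j(+\infty)=\rho$. Thus $p=O(V^{-2})$ and
\[
j(V)=\frac{1+\rho}{2}-\frac{\Lambda}{2}\int\mathrm{sgn}(V-U)\,p(U)\,\dd U\,.
\]
Following the Fourier method of Refs.~\cite{Halperin,AG}, we introduce $\hat p(q)=\int e^{iqV}p\,\dd V$. This function is bounded and H\"older continuous, and
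\begin{equation}
\hat p''=(\cA+iq)\hat p+i\Lambda\,\mathrm{P.V.}\frac{\hat p}{q}-\pi(1+\rho)\delta(q)\,,\qquad
\hat p(0)=\frac{1-\rho}{\Lambda}\,.
\label{phat}
\end{equation}
For $q\gtrless0$, boundedness selects
\[
\hat p(q)=\hat p(0)\,\phi\big(e^{\pm i\pi/6}|q|;e^{\mp i\pi/3}\cA,e^{\pm i\pi/3}\Lambda\big)/Q_\pm\,.
\]
In the jump of the derivative across the origin, the terms with $\ln|q|$ cancel. Equations~(\ref{local}) and (\ref{wr}) give
\[
\lim_{q\to+0}\frac{\hat p'(q)-\hat p'(-q)}{\hat p(0)}
=e^{i\pi/6}\frac{d_+}{Q_+}+e^{-i\pi/6}\frac{d_-}{Q_-}-\frac{\pi\Lambda}{3}
=-\pi\Lambda-\frac{1}{2\pi Q_+Q_-}\,.
\]
By Eq.\,(\ref{phat}), the jump of $\hat p'$ is $-\pi(1+\rho)$. Therefore $(1-\rho)[1+1/(2\pi^2\Lambda Q_+Q_-)]=1+\rho$, which is Eq.\,(\ref{isi}). The term of first order in $\Lambda$ gives
\[
\langle T\rangle=4\pi^2|\Ai(e^{i\pi/3}\cA)|^2=\pi^2\big[\Ai^2(-\cA)+\Bi^2(-\cA)\big]\,,
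\]
the mean interval of Refs.~\cite{AG,HS}.

\subsection{Coupling coefficients of the modes}\label{ssec33}
Airy kernels are known to commute with quartic oscillators~\cite{Truong,TW,HL,Ganor}. We need a version that also holds away from the eigenvalues. For $k(x,y)=xy\Ai(s+x+y)$, the operator $H_s$ acting on either variable gives the same function, $-xy(2\Ai'+xy\Ai)$. Set
\begin{equation}
u(x)=x\int_0^\infty\!\Ai(s+x+y)\,\phi(y)\,\dd y\,,\qquad
Y(\mu)=u'(0)=\int_0^\infty\!\Ai(s+y)\,\phi(y)\,\dd y\,.
\end{equation}
Moving $H_s$ from $x$ to $y$ and integrating by parts leaves a single boundary term:
\begin{equation}
(H_s+\mu)u=Q(s,\mu)\,x\Ai(s+x)\,.
\label{offshell}
\end{equation}

At a zero of $Q$, the decaying function $u$ solves Eq.\,(\ref{ode}) and is thus a multiple of $\phi$. Since $\phi(y)=d\,y+O(y^2)$ there, Laplace's method for $x\to\infty$ gives
\[
\frac{u(x)}{\Ai(s+x)}\simeq x\,d\int_0^\infty ye^{-\sqrt x\,y}\dd y=d\,.
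\]
Consequently,
\begin{equation}
u=d\,\phi\,,\qquad Y=d^{\,2}\qquad\mbox{at the zeros of }Q\,.
\label{onshell}
\end{equation}
At a zero of order $\ell$, the same holds for the Taylor coefficients in $\mu$ of order below $\ell$. Indeed, each such coefficient of $u-d\phi$ is $o(\Ai)$ at infinity. It solves Eq.\,(\ref{ode}) once the preceding coefficient vanishes, and so it vanishes too.

Now take $s=0$, and let $\phi_n=\phi(x;0,-E_n)$ and $d_n=\phi_n'(0)$. Let $e_n=b_n\phi_n/d_n$ be the orthonormal eigenfunctions of $H_0$ in $L^2(\dd x/x)$, so that $b_n=e_n'(0)>0$. The modulus of $d_n$ follows from Eqs.\,(\ref{dzero}) and (\ref{Q}). Its sign is $(-1)^{n-1}$ because $\phi_n$ has $n-1$ interior zeros. Green's formula gives $(\mu+E_n)(\phi,\phi_n)=Q(0,\mu)d_n$, whence $b_n^2=d_n/\partial_\mu Q(0,-E_n)$. This proves Eq.\,(\ref{db}).

The input couples the modes through the matrix $X_{nm}=(e_n,xe_m)$. To find it, we use the identity
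\begin{equation}
\int_0^\infty\Ai(x+y)\,\phi_m(y)\frac{\dd y}{y}=\frac{d_m}{E_m}\big[\Ai(x)-\phi_m(x)\big]\,.
\label{second}
\end{equation}
It holds because $\partial_x^2-x$ maps both sides to $d_m\phi_m/x$, by Eqs.\,(\ref{onshell}) and (\ref{ode}), and both sides are $o(\Ai)$ at infinity. We multiply Eq.\,(\ref{second}) by $d_n\phi_n(x)$, integrate over $x$, and apply Eq.\,(\ref{onshell}) to both sides:
\[
d_n^2\int_0^\infty\!\phi_n\phi_m\frac{\dd y}{y^2}=\frac{d_nd_m}{E_m}\big(d_n^2-Y_{nm}\big)\,,\qquad
Y_{nm}=\int_0^\infty\!\phi_n\phi_m\,\dd x\,.
\]
The integral on the left is eliminated by exchanging $n$ and $m$, a device also used for prolate spheroidal functions~\cite{SP}. This leaves
\[
(E_nd_m^2-E_md_n^2)\,Y_{nm}=d_n^2d_m^2\,(E_n-E_m)\,.
\]
For $n\ne m$ the right-hand side is nonzero, so the bracket on the left is nonzero as well. Together with Eq.\,(\ref{onshell}), this yields
\begin{equation}
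X_{nm}=b_nb_m\kappa_{nm}\quad(n\ne m)\,,\qquad
X_{n0}\equiv(e_n,xf_0)=\frac{b_nd_n}{\Ai(0)}\,.
\label{X}
\end{equation}
Finally, the expansion $xe_n=\sum_{m\ge1}X_{nm}e_m$ can be differentiated at the origin (Appendix~\ref{appB}), where its left-hand side has zero slope. Hence
\begin{equation}
X_{nn}=-\sum_{m\ne n}\kappa_{nm}b_m^2\,.
\label{Xnn}
\end{equation}

\subsection{Dynamics of the Montbri\'o--Paz\'o--Roxin order parameter}\label{ssec34}
For an arbitrary distribution of potentials, define
\begin{equation}
z_n=(F-f_0,e_n)\,,\qquad w_n=-e^{i\pi/6}b_nz_n\,.
\label{zn}
\end{equation}
We put $h=e_n$ in Eq.\,(\ref{weak}) and use $H_s=H_0+sx$ and Eq.\,(\ref{green}). The result is $\dd z_n/\dd\tau=e^{2\pi i/3}[E_nz_n+s(F,xe_n)]$. Appendix~\ref{appB} shows that the expansion of $xe_n$ can be paired term by term with any bounded $F$. Therefore
\begin{equation}
\frac{\dd z_n}{\dd\tau}=e^{2\pi i/3}E_nz_n+e^{i\pi/3}\cA(\tau)\Big(X_{n0}+\sum_{m\ge1}X_{nm}z_m\Big)\,.
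\label{zeq}
\end{equation}
With Eqs.\,(\ref{X}) and (\ref{Xnn}), this is Eq.\,(\ref{main2}). The same Appendix proves the bounds (\ref{decay}) and (\ref{error}), and shows that $F=f_0+\sum z_ne_n$ for $\tau>0$. Differentiating this series at the origin gives Eq.\,(\ref{main1}).

At the bifurcation point $\cA=0$, the modes decouple, and each has a frequency exactly $\sqrt3$ times its damping rate.

\subsection{Dynamic susceptibility}\label{ssec35}
A perturbation of the state $f_s$ proportional to $e^{\Lambda\tau}$ obeys $(H_s+\mu)\delta F=-\delta s\,xf_s$ with $\delta F(0)=0$. By Eq.\,(\ref{offshell}), the solution is $\delta F=-\delta s\,u/[Q\Ai(s)]$, so that
\begin{equation}
\chi(\Lambda)=\frac{e^{-i\pi/6}\,Y(\mu)}{\Ai(s)\,Q(s,\mu)}\,.
\label{chiY}
\end{equation}
Equations~(\ref{onshell}) and (\ref{dzero}) show that the principal parts of this function are the terms of Eq.\,(\ref{chi}). For multiple zeros, one uses Eq.\,(\ref{wr}) in place of (\ref{dzero}). Appendix~\ref{appC} proves that the series converges and that no entire function has to be added. At zero frequency, Eq.\,(\ref{chiY}) gives $\chi(0)=i(\cA-\cW_{\rm st}^2)=\cW_{\rm st}'(\cA)$, in agreement with Ref.~\cite{AG}.

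For real $\cA$, the zeros of $Q_-$ are $\Lambda_n^\ast$, so Eq.\,(\ref{wr}) forbids real $\Lambda_n$. At $\cA=0$ all $\Lambda_n$ lie in the upper half-plane. They stay there for every real $\cA$, since large zeros remain near the ray $\arg\Lambda=2\pi/3$ (Appendix~\ref{appC}). The $\Lambda_n$ are thus exactly the roots of $\rho(\Lambda)=1$ in the upper half-plane. By Eqs.\,(\ref{Q}) and (\ref{chi}), the spontaneous interval distribution alone determines $\chi$ at all frequencies.

For large $\Lambda$, we expand $(H_s+\mu)^{-1}xf_s$ in powers of $1/\mu$. On functions $P_1f_s+P_2f_s'$ with polynomial $P_{1,2}$, the operator $-H_s$ acts as
\[
[P_1,P_2]\mapsto x\,\big[P_1''+2(x+s)P_2'+P_2,\;2P_1'+P_2''\big]\,.
\]
Starting from $[x,0]$, we obtain successively $[0,2x]$, $[4sx+6x^2,0]$, $[12x,8sx+24x^2]$, and $[16s^2x+O(x^2),72x]$. The slopes of these functions at the origin give
\begin{equation}
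\chi=-\frac{i}{\Lambda}+\frac{2\cW_{\rm st}}{\Lambda^2}+\frac{4i\cA}{\Lambda^3}
+\frac{12i-8\cA\cW_{\rm st}}{\Lambda^4}-\frac{16i\cA^2+72\cW_{\rm st}}{\Lambda^5}+O(\Lambda^{-6})\,.
\label{hf}
\end{equation}
This holds outside any wedge around $\arg\Lambda=2\pi/3$ (Appendix~\ref{appC}). The second term is the known inverse-square law for the rate response~\cite{FHVB,NGW}. The fifth term will decide the stability of sparse networks.

\subsection{Time-dependent noise intensity}\label{ssec36}
Let $D(t)>0$ be twice continuously differentiable, and put $\nu=\dot D/(6D)$. We apply the classical Liouville transformation $\dd\tau=D^{1/3}\dd t$, $V=D^{1/3}\tilde V+\nu$. The terms linear in $\tilde V$ cancel in Eq.\,(\ref{qif}), and $\sqrt D\,\zeta(t)=D^{2/3}\tilde\zeta(\tau)$ with normalized $\tilde\zeta$. Hence $\tilde V$ is a QIF with unit noise intensity, and Eqs.\,(\ref{main1}) and (\ref{main2}) apply with
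\begin{equation}
\cA=\frac{A_0+i\Delta+\nu^2-\dot\nu}{D^{2/3}}\,,\qquad\pi r-iv=D^{1/3}\cW-i\nu\,.
\label{liouville}
\end{equation}
Linearizing these relations gives the response to a modulation $\delta D\propto e^{\Lambda\tau}$ of the noise intensity:
\begin{equation}
\frac{\delta(\pi r-iv)}{D^{1/3}}=\frac16\Big[2\cW_{\rm st}-i\Lambda-(\Lambda^2+4\cA)\chi(\Lambda)\Big]\frac{\delta D}{D}\,.
\label{chiD}
\end{equation}

\section{Heterogeneous populations}\label{sec4}
Averaging over $\xi$ by residues~\cite{OA} requires analyticity and boundedness in a half-plane. For time-dependent states, both can be checked for each noise realization. Write $V=-\dot y/y$, where
\[
\ddot y=-(A_0+\xi\Delta+\sqrt D\,\zeta)\,y
\]
with real initial data. The solution is entire in $\xi$, and
\[
\mathrm{Im}(-\dot y\,y^\ast)=\mathrm{Im}\,\xi\int_0^t\Delta\,|y|^2\dd t'\,.
\]
If $\Delta$ has not vanished identically, then $y\ne0$ and $\mathrm{Im}\,V>0$ for $\mathrm{Im}\,\xi>0$. For $q>0$, the function $e^{iqV}$ is therefore analytic and bounded by $1$ in the upper half-plane of $\xi$. Its Lorentzian average equals its value at $\xi=i$.

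The population characteristic function is thus that of a single complex process with the input $A_0+i\Delta$. The It\^o calculation of Sec.\,\ref{ssec31} is unchanged for $\mathrm{Im}\,V\ge0$, so Eq.\,(\ref{weak}) and the bound $|F|\le1$ hold with complex $\cA$. These are the only properties of $F$ used in Secs.\,\ref{ssec34} and \ref{ssec35} and in Appendix~\ref{appB}. This establishes Eqs.\,(\ref{main1})--(\ref{error}) and (\ref{chi}) for heterogeneous populations. Several independent Lorentzian contributions to the input can be averaged one after another, and their half-widths add.

The modes of an uncoupled population are always damped. In the variable $q$, an eigenfunction obeys $\Phi''=(\cA+iq+i\Lambda_n/q)\Phi$. Multiplying by $\Phi^\ast$, integrating, and taking the imaginary part gives
\begin{equation}
\mathrm{Re}\,\Lambda_n\int_0^\infty|\Phi|^2\frac{\dd q}{q}=-\int_0^\infty(q+\mathrm{Im}\,\cA)\,|\Phi|^2\dd q<0\,.
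\end{equation}
Thus $Q_+\ne0$ and $\chi$ is analytic for $\mathrm{Re}\,\Lambda\ge0$.

\section{Mean-field models}\label{sec5}
\subsection{Networks with electrical and chemical synapses}
Consider the globally coupled network of Refs.~\cite{MP,AG}, with the input $\eta_j+J_jr+a(v-V_j)$. The parameters $\eta_j$ and $J_j$ are independent Lorentzian variables with centers $\eta_0$, $J_0$ and half-widths $\Delta_\eta$, $\Delta_J$. The shift $V_j\to V_j-a/2$ removes the term linear in $V_j$. Then $D^{1/3}\cW=\pi r-i(v-a/2)$ and
\begin{equation}
\cA=\frac{\eta_0+a^2/4+i\Delta_\eta}{D^{2/3}}+k_+\cW+k_-\cW^\ast\,,\qquad
k_\pm=\frac{J_0+i(\Delta_J\pm\pi a)}{2\pi D^{1/3}}\,.
\label{closure}
\end{equation}
Equations~(\ref{main1}), (\ref{main2}), and (\ref{closure}) form a closed system with quadratic nonlinearity. It is exact for every $D>0$, and the estimate~(\ref{error}) applies to all its bounded solutions, including transients and collective oscillations.

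Its fixed points, $\cW=\cW_{\rm st}(\cA)$, are those found in Ref.~\cite{AG}. To test their stability, we treat $\delta\cW$ and $\delta\cW^\ast$ as independent amplitudes and write $\bar\chi(\Lambda)=[\chi(\Lambda^\ast)]^\ast$. The growing modes are the roots, with $\mathrm{Re}\,\Lambda>0$, of
\begin{equation}
(1-k_+\chi)(1-k_+^\ast\bar\chi)=|k_-|^2\chi\bar\chi\,,
\label{char1}
\end{equation}
where $\chi$ is given by Eq.\,(\ref{chi}). At $\Lambda=0$ this reads
\[
J_0\,\mathrm{Re}\,\cW_{\rm st}'=\pi D^{1/3}+(\pi a+\Delta_J)\,\mathrm{Im}\,\cW_{\rm st}'+a\Delta_JD^{-1/3}|\cW_{\rm st}'|^2\,,
\]
which is the fold condition of Ref.~\cite{AG}. Purely imaginary roots give the boundaries of oscillatory instability, which the time-independent solution cannot detect.

\subsection{Balanced sparse inhibitory networks with endogenous noise}
Let each neuron receive the current $i_0\sqrt K>0$ and inhibitory pulses of amplitude $g_0/\sqrt K$ from $K$ other neurons. The diffusion approximation gives~\cite{Volo,AG}
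\begin{equation}
A_0=\sqrt K\,[i_0-g_0r(t)]\,,\qquad D=g_0^2r(t)/2\,,\qquad\Delta=0\,.
\end{equation}
In the asynchronous state, $r=D^{1/3}\cR$ with $\cR=\mathrm{Re}\,\cW_{\rm st}/\pi$. As $K\to\infty$, $r\to i_0/g_0$ and $\cA$ tends to a finite limit~\cite{Volo}.

A rate perturbation produces $\delta A_0/D^{2/3}=-G\,\delta r/r$ and $\delta D/D=\delta r/r$, where $G=g_0r\sqrt K/D^{2/3}$. With $\chi_r=(\chi+\bar\chi)/(2\pi)$ and Eq.\,(\ref{chiD}), self-consistency requires $\cR=-G\chi_r+[2\cR-(\Lambda^2+4\cA)\chi_r]/6$. The exact characteristic equation is therefore
\begin{equation}
4\cR+(\Lambda^2+4\cA+6G)\,\chi_r(\Lambda)=0\,.
\label{char2}
\end{equation}
In a sector containing the closed right half-plane, Eq.\,(\ref{hf}) gives
\[
\chi_r=2\cR\Lambda^{-2}\big[1-4\cA\Lambda^{-2}-36\Lambda^{-3}+O(\Lambda^{-4})\big]\,.
\]
For large $\Lambda$, Eq.\,(\ref{char2}) thus takes the form
\[
\Lambda^2+\Omega^2+24\Lambda^{-1}+O(\Lambda^{-2})=0\,,\qquad\Omega^2=2G+4\cA\,,
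\]
with a remainder uniform in $G$ and in bounded $\cA$. By Rouch\'e's theorem, for large $G$ it has the roots $\Lambda=\pm i\Omega+12\Omega^{-2}+O(\Omega^{-3})$. For the dimensional exponent $\lambda=D^{1/3}\Lambda$ we obtain
\begin{equation}
\mathrm{Re}\,\lambda=\frac{3g_0}{\sqrt K}+O(K^{-3/4})\,,\qquad
|\mathrm{Im}\,\lambda|\simeq\sqrt{2i_0}\,K^{1/4}\,.
\label{growth}
\end{equation}

Hence, for any $i_0,g_0>0$, the asynchronous state of this model is linearly unstable at all sufficiently large $K$. To leading order, the growth rate is three times the pulse amplitude and does not depend on the current. The instability itself was found numerically in Ref.~\cite{Volo}, and the frequency agrees with the noise-free theory~\cite{VT}.

\section{Conclusion}\label{sec6}
The time-independent solution for QIFs with Gaussian noise has been extended to the exact dynamical model (\ref{main1}), (\ref{main2}). One table of constants serves all inputs, noise intensities, and Lorentzian widths. Each added mode improves the asymptotic error bound by a factor arbitrarily close to $e^\pi\approx23$. The mean interspike interval has been extended to the whole distribution~(\ref{isi}), and the static gain to the susceptibility~(\ref{chi}). For networks, these results give exact characteristic equations and the instability law~(\ref{growth}).

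The exact model is infinite-dimensional, and the levels $E_n$ are not elementary numbers. The exponent in Eq.\,(\ref{error}) is universal, but our prefactor grows with the time interval and with $\sup|\cA|$. The model therefore complements the cumulant expansions, which are designed for weak noise, where $|\cA|$ is large.

\appendix
\section{Asymptotics of the spectrum and of the determinant}\label{appA}
In the Appendixes, $\|h\|^2=\int_0^\infty|h|^2\dd x/x$, and $C$ denotes constants that may change from line to line. We also use
\begin{equation}
\cI=\int_0^1\sqrt{1/y-y}\,\dd y=2\int_0^1\sqrt{1-y^4}\,\dd y>2\int_0^1\sqrt{1-y^2}\,\dd y=\frac\pi2\,.
\label{I}
\end{equation}

With $x=E^{1/2}y$, the equation $H_0\phi=E\phi$ becomes $\phi_{yy}=E^{3/2}(y-1/y)\phi$. It has a large parameter, one simple pole, and one simple turning point, so the uniform Bessel and Airy approximations of Ref.~\cite{Olver} (Chaps.~12 and 11) apply. Write $k(x)=\sqrt{E/x-x}$. On $1/4\le y\le1/2$, the solution that vanishes at the origin with unit slope in $x$ is
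\[
(\pi Ek)^{-1/2}\Big[\cos\Big(\int_0^xk\,\dd x'-\frac{3\pi}{4}\Big)+o(1)\Big]\,.
\]
The decaying solution is proportional to $k^{-1/2}[\cos(\int_x^{\sqrt E}k\,\dd x'-\pi/4)+o(1)]$. Matching the phases and counting nodes gives the first relation below. The second follows because this interval contributes at most $1$ to $\|e_n\|^2$:
\begin{equation}
\cI E_n^{3/4}=\pi n+o(1)\,,\qquad b_n^2\le CE_n^{5/4}\le Cn^2\,.
\label{wkb}
\end{equation}

For general $s$ and $\mu$, the ratio $\phi/\Ai(x+s)$ obeys a Volterra equation on $(x,\infty)$ with a kernel $O(|\mu|y^{-3/2})$. Hence $\phi$ exists, is entire in $s$ and $\mu$, and satisfies $|\phi|\le|\Ai(x+s)|\exp(C|\mu|x^{-1/2})$ for large $x$. Its asymptotic form can be differentiated and extends to $|\arg x|<\pi$ (Ref.~\cite{Olver}, Chap.~6). We use this bound for $x\ge|\mu|^{1/2}$, and Gronwall's inequality for $|\mu/x|^{1/2}|\phi|+|\phi'|$ at smaller $x$. The result is $\sup_{x>0}|\phi|\le\exp(C|\mu|^{3/4})$ for large $\mu$.

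Thus $Q$ and $Y$ have order at most $3/4$ in $\mu$. The zeros of $Q$ are $-E_n(s)$. Their orders are the algebraic multiplicities, since the Jordan chains consist of the $\mu$-derivatives of $\phi$. Hadamard's theorem and $Q(s,0)=\Ai(s)$ give Eq.\,(\ref{Q}), which is understood as a limit when $\Ai(s)=0$.

We now use two classical theorems.
\begin{itemize}
\item Keldysh's theorem (Ref.~\cite{GK}, Chap.~V): if a positive self-adjoint operator has eigenvalues $E_n\sim cn^p$ with $p>0$, then after a relatively compact perturbation the eigenvalues, ordered by modulus, are $E_n[1+o(1)]$.
\item Levin's theorem (Ref.~\cite{Levin}, Chaps.~I and II): if the zeros of an entire function of order $\alpha\in(0,1)$ accumulate in the negative direction with counting function $\sim c|\mu|^\alpha$, then its logarithm is $\pi c\mu^\alpha/\sin\pi\alpha+o(|\mu|^\alpha)$ for $|\arg\mu|\le\pi-\epsilon$. The real part of this relation holds in the whole plane outside a set of discs of zero linear density.
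\end{itemize}
Since
\begin{equation}
(h^\ast,H_0h)=\int_0^\infty|h'|^2\dd x+\|xh\|^2\,,
\label{form}
\end{equation}
the perturbation $sx$ is compact relative to $H_0$. Both theorems therefore apply, and for every $s$
\begin{equation}
\ln Q(s,\mu)=\sqrt2\,\cI\mu^{3/4}+o(|\mu|^{3/4})
\label{lnQ}
\end{equation}
in the sense just stated. Inside the sector, this relation can be differentiated by Cauchy's formula. Since $|d_n|^{-1}=2\pi|Q(0,e^{i\pi/3}E_n)|$, we obtain
\begin{equation}
\ln|d_n/d_{n+1}|=[1+o(1)]\,\cI\,\big(E_{n+1}^{3/4}-E_n^{3/4}\big)\to\pi\,.
\label{ratio}
\end{equation}
For the one-dimensional oscillator, the same decay rate was found by WKB matching in Ref.~\cite{Ganor}.

\section{Convergence of the macroscopic model}\label{appB}
\emph{Coupling coefficients.}
By Eq.\,(\ref{db}), $|d_n|$ is strictly decreasing, so Eq.\,(\ref{ratio}) implies $\sup_n|d_{n+1}/d_n|<1$. For $n>m$, Eqs.\,(\ref{X}) and (\ref{wkb}) then give
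\[
|X_{nm}|\le Cb_nb_m\frac{E_n-E_m}{E_n}\Big|\frac{d_n}{d_m}\Big|\le Cm(n-m)\Big|\frac{d_n}{d_m}\Big|\,.
\]
By Eq.\,(\ref{form}), $0<X_{nn}\le\|xe_n\|\le E_n^{1/2}$. Hence, for every $\beta'<\pi$,
\begin{equation}
|X_{nm}|\le C\min(n,m)\,e^{-\beta'|n-m|}\,,\qquad|X_{n0}|\le Ce^{-\beta'n}\,.
\label{Xbound}
\end{equation}

\emph{Eigenfunctions on the physical ray.}
Put $f(y)=e_n(e^{i\theta}y)$ for $y>0$ and $0<\theta\le\pi/6$, so that $f''=(e^{3i\theta}y-e^{i\theta}E_n/y)f$. Multiply by $f^\ast$ and integrate. Since $\sin\theta\le\sin3\theta$ and $\cos3\theta\ge0$, the imaginary and real parts give
\begin{equation}
\|yf\|^2\le E_n\|f\|^2\,,\qquad\int_0^\infty|f'|^2\dd y\le E_n\|f\|^2\,.
\label{rays}
\end{equation}
Multiplying by $yf^\ast$ instead and taking the real part gives $\|yf'\|^2\le E_n\|f\|\,\|yf\|\le E_n^{3/2}\|f\|^2$. Because $\partial_\theta f=iyf'$, it follows that $\|f\|\le\exp(\pi E_n^{3/4}/6)$. By Eqs.\,(\ref{I}) and (\ref{wkb}), this grows with $n$ at an exponential rate strictly below $\pi/3$. Negative $\theta$ follow by conjugation. Combining this with Eq.\,(\ref{rays}) and Hardy's inequality, $\int|f/y|^2\dd y\le4\int|f'|^2\dd y$, we obtain on all rays $|\arg x|\le\pi/6$
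\begin{equation}
\sup|e_n|+\int|e_n|\,\Big|\frac{\dd x}{x}\Big|+\sup_{|x|\le1}|e_n'|\le Ce^{\pi n/3}\,.
\label{ebound}
\end{equation}
The last term is estimated by integrating $e_n''=(x-E_n/x)e_n$ from the origin.

Consequently, a series $\sum c_me_m$ with $|c_m|\le Ce^{-\beta m}$ and $\beta>\pi/3$ converges uniformly in the sector. It can be paired term by term with bounded functions and differentiated at the origin. By Eq.\,(\ref{Xbound}), the orthogonal expansions of $x^ke_n$ are of this kind. They extend from the real axis to the sector by analyticity. This justifies Eqs.\,(\ref{Xnn}) and (\ref{zeq}). Since $|F|\le1$, it also shows that $|z_n|\le Ce^{\pi n/3}$ at all times.

\emph{Decay of the amplitudes.}
Let $p_n>0$ be weights with $|\ln(p_{n+1}/p_n)|\le\beta<\pi$. Equation~(\ref{Xbound}) with $\beta'>\beta$ and the inequality $\min(n,m)\le\sqrt{nm}$ give
\begin{equation}
\Big|\sum_{n,m\ge1}p_n^2z_n^\ast X_{nm}z_m\Big|\le C\sum_nnp_n^2|z_n|^2\,.
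\label{schur}
\end{equation}
Take $2\le\beta<\pi$ and an integer $L$. For $0\le\tau\le\tau_0$, set
\[
p_n=\exp\big[\gamma(\tau)\min(n,L)-2\max(n-L,0)\big]\,,\qquad\gamma(\tau)=-2+(\beta+2)\tau/\tau_0\,.
\]
Because $2>\pi/3$, the sum $S=\sum p_n^2|z_n|^2$ converges and can be differentiated term by term, and $S(0)\le C$. Equations~(\ref{zeq}) and (\ref{schur}) yield
\[
\frac{\dd S}{\dd\tau}\le\sum_n(-E_n+Cn)\,p_n^2|z_n|^2+C\sqrt S\le C(1+S)\,,
\]
where the last step uses $E_n\sim(\pi n/\cI)^{4/3}$. The constants depend neither on $L$ nor on the initial distribution. Letting $L\to\infty$ gives $|z_n(\tau_0)|\le Ce^{-\beta n}$. The same argument applies on every interval $[\tau-\tau_0,\tau]$. Since $b_n\le Cn$ and $\beta<\pi$ is arbitrary, Eq.\,(\ref{decay}) follows.

\emph{Completeness.}
For $\tau>0$, the function $g=F-f_0-\sum z_ne_n$ is bounded and continuous on the ray, and $(g,e_m)=0$ for all $m$. Expanding $x^ke_1$, we find $(g,x^ke_1)=0$ for all $k\ge0$. Thus all moments of $ge_1/q$ vanish. This function decays faster than any exponential, so its Fourier transform is entire and hence zero. Therefore $g=0$.

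\emph{Truncation error.}
Let $z_n+y_n$, $n\le M$, solve the truncated system, whose input is $\cA_M$. Then $y_n(\tau_0)=0$ and
\[
\frac{\dd y_n}{\dd\tau}=e^{2\pi i/3}E_ny_n+e^{i\pi/3}\Big[\cA_M\!\sum_{m\le M}\!X_{nm}y_m
+(\cA_M-\cA)\Big(X_{n0}+\!\sum_{m\le M}\!X_{nm}z_m\Big)-\cA\!\sum_{m>M}\!X_{nm}z_m\Big].
\]
Put $S=\sum_{n\le M}e^{2\epsilon n}|y_n|^2$ with small $\epsilon>0$. By Eq.\,(\ref{decay}), $|\cW_M-\cW|\le C(\sqrt S+e^{-\beta M})$. The same bound holds for $|\cA_M-\cA|$ under Lipschitz feedback, while $\cA_M=\cA$ for a prescribed input. In the weighted norm, the factor multiplying $\cA_M-\cA$ is bounded, and the last sum is $O(e^{-(\beta-\epsilon)M})$. As long as $S\le1$, Eq.\,(\ref{schur}) therefore gives
\[
\dd S/\dd\tau\le CS+Ce^{-2(\beta-\epsilon)M}\,.
\]
Gronwall's inequality yields $S\le Ce^{-2(\beta-\epsilon)M}$ on $[\tau_0,\tau_1]$, so the condition $S\le1$ is never violated for large $M$. Since $\epsilon$ and $\pi-\beta$ are arbitrarily small, Eq.\,(\ref{error}) follows.

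\section{Pole expansion of the susceptibility}\label{appC}
Let $U_\epsilon$ be the wedge $|\arg(-\mu)|<\epsilon$, with $\epsilon$ small. Outside it, Eq.\,(\ref{form}) gives $\|x(H_0+\mu)^{-1}\|=O(|\mu|^{-1/2})$. Hence $\|(H_s+\mu)^{-1}\|=O(|\mu|^{-1})$ for large $\mu$, uniformly for bounded $s$. For a test function $h$, Eqs.\,(\ref{green}) and (\ref{form}) and Hardy's inequality give
\[
|h'(0)|\le C\big(\|H_sh\|+\|H_s^2h\|\big)\,.
\]
The operator $H_s$ maps test functions to test functions and commutes with its resolvent. We may therefore take the slope at the origin in the identity
\[
(H_s+\mu)^{-1}xf_s=\sum_{k<\ell}\mu^{-k-1}(-H_s)^kxf_s+\mu^{-\ell}(H_s+\mu)^{-1}(-H_s)^\ell xf_s\,,
\]
and the last term contributes $O(\mu^{-\ell-1})$. This proves Eq.\,(\ref{hf}). In particular, $Y/Q\to0$ at infinity outside $U_\epsilon$.

At the zeros of $Q(s,z)$, the function $Y/Q$ has the same principal parts as
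\[
R(z)=\frac{e^{-i\pi/3}}{4\pi^2\,Q(s,z)\,Q(\omega s,z/\omega)^2}\,.
\]
Choose radii $\varrho_k\to\infty$ with $\varrho_{k+1}/\varrho_k\to1$ such that the circles $|z|=\varrho_k$ miss the exceptional discs of Eq.\,(\ref{lnQ}). On their arcs inside $U_\epsilon$ and on the sides of $U_\epsilon$, we have for large $|z|$
\[
\ln|R(z)|=-[1+O(\epsilon)]\,\cI|z|^{3/4}\,.
\]
Sum the residues of $R(z)/(\mu-z)$ over the $M\sim\cI\varrho_k^{3/4}/\pi$ zeros of $Q(s,z)$ with $|z|<\varrho_k$. These sums converge to a function $\Sigma(\mu)$. The remainder is an integral over the boundary of $U_\epsilon\cap\{|z|>\varrho_k\}$. Since $\epsilon$ is arbitrary, it is $O(e^{-\beta M})$ for every $\beta<\pi$.

The same integral shows that $\Sigma\to0$ at infinity outside $U_{2\epsilon}$. For $\mu$ on the chosen circles inside $U_{2\epsilon}$, we widen the contour to the boundary of $U_{3\epsilon}$, which adds the term $R(\mu)$. So $\Sigma$ is bounded on these circles, while $|Y/Q|\le\exp(C\varrho_k^{3/4})$ there. Thus $Y/Q-\Sigma$ is an entire function of order at most $3/4$ that tends to zero outside a narrow wedge. By the Phragm\'en--Lindel\"of and Liouville theorems, it vanishes identically. Substitution into Eq.\,(\ref{chiY}) gives Eq.\,(\ref{chi}).

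\end{document}
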